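\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\phi}{\varphi}

\title{Unequal Information in Conflict Escalation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two parties escalate a conflict until one concedes or a random disaster
strikes both. Sorokin and Winter (2026) show that peace becomes more likely
when both parties' information about their own stakes improves in the same
way. We allow the two improvements to be different and arbitrarily large,
and we do not select among equilibria. Peace still becomes more likely if
the initial common distribution of posterior values is supported in $[0,1]$,
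or if it has an increasing generalized failure rate, whatever the size of
the stakes. For every initial distribution, expected planned exposure to
disaster falls, and the probability of peace retains at least four fifths of
its initial value. Some restriction is nevertheless needed for the exact
comparison: with large stakes, informing one of two identical parties can
lower the probability of peace. This settles the question about one-sided
information left open by Sorokin and Winter. The answer is yes on $[0,1]$,
the support used in their one-sided analysis, and no on general bounded
supports.
\end{abstract}

\pagebreak

\section{Introduction}

Adversaries seldom learn at the same pace. One government may study carefully
what a disputed territory would be worth to it, while its rival relies on a
rough guess. Even between parties that start out alike, better information
usually creates an asymmetry. This paper asks whether it still makes a
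peaceful outcome more likely.

We use the model of \citet{SW}. Each party privately estimates its benefit
from prevailing and decides how much risk of disaster to bear before giving
in. Their main theorem compares two symmetric games: if the common
distribution $F$ of these estimates is replaced by a mean-preserving spread,
the probability of peace rises. When only one party learns more, they obtain
the same conclusion for sufficiently small changes in a fixed direction, with
values in $[0,1]$, under endpoint conditions and an equilibrium refinement.
They leave open whether a large one-sided improvement can bring peace below
its initial level \citep[Remark~2]{SW}.

Our main result removes the requirement that the parties learn the same
amount. Give them any two mean-preserving spreads of the baseline $F$, and
take any equilibrium of the resulting game. The probability of peace is at
least its symmetric baseline value under either of two conditions on $F$. The
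first bounds the stakes, and holds for every distribution on $[0,1]$. The
second is an increasing generalized failure rate, and allows stakes of any
size. Neither condition restricts the improvements. The gain is strict unless
neither party learns anything and play remains symmetric.

The mechanism is that an asymmetric confrontation runs like a symmetric one
whose stake is the harmonic mean of the two values currently at the margin of
concession. The harmonic mean leans toward the smaller value, which favors
peace. However, one party also moves through its types faster than the other,
so its high values come into play early. The proof must show that the first
force outweighs the second.

It does not always do so. We construct a smooth baseline with large stakes,
and a mean-preserving spread for one party, such that the probability of
peace strictly falls in the equilibrium that \citet{SW} select. The
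unrestricted extension of their theorem is therefore false. What survives for
every baseline is a fall in expected planned exposure, together with a bound
on the damage: unequal learning is never worse for peace than raising all
baseline stakes by one quarter.

\subsection*{Related literature}

The closest paper is \citet{SW}, to which we owe the model and the question.
It builds on the theory of brinkmanship in \citet{Schelling} and
\citet{Nalebuff}. Our step from weighted averages of quantiles to the
probability of peace is a version of the argument behind their Proposition~4.
The new work lies in controlling those averages when the parties behave
differently, and in the counterexample.

The equilibrium structure is standard. \citet{NR} exhibit a continuum of
asymmetric equilibria in the war of attrition, \citet{PS} characterize
equilibrium under incomplete information, and \citet{Myatt} relates perceived
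strength to immediate exit. The common clock used below is the matching index
of \citet{SW}, called the hazard potential by \citet{CM}. We accommodate
atoms by letting strategies depend on quantile ranks, as \citet{Ding} does
for the all-pay auction.

The idea that asymmetry softens competition is familiar from auctions.
\citet{Cantillon} compares revenue in asymmetric first- and second-price
auctions with a symmetric benchmark. \citet{Ding} shows that a first-order
weakening of one of two symmetric all-pay bidders lowers revenue. Our
comparison uses the convex order, and its objective is nonlinear in the
losing bid. That nonlinearity is the source of both the difficulty and the
counterexample.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:unequal}
compares unequal improvements with the symmetric baseline.
Section~\ref{sec:onesided} answers the one-sided question, and
Section~\ref{sec:discussion} discusses what remains. Proofs are in the
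Appendix.

\section{Model and equilibrium}\label{sec:model}

\subsection{Values, escalation, and payoffs}

Party $i\in\{1,2\}$ privately knows its \emph{posterior value}, the expected
benefit from prevailing given its signal. The two values are independent,
with commonly known distributions $F_1$ and $F_2$. All distributions in this
paper have bounded support in $[0,\infty)$ and no atom at zero. Other atoms
are allowed. A distribution is \emph{smooth on} $[0,\bar\theta]$ if it has
that support and a density that is continuous and positive in the interior.

Escalation is measured by accumulated disaster hazard, so level $b$ is
reached without disaster with probability $e^{-b}$. Each party chooses a
level at which to concede. If the first concession precedes disaster, the
conceding party gets $1$, and its opponent gets $1$ plus its benefit.
Otherwise both get $0$.

We index a type of quantile rank $u$ by its \emph{log-rank} $x=-\log(1-u)$.
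For a baseline distribution $F$, write
\[
\phi(x)=F^{-1}(1-e^{-x}),\qquad B(x)=\int_0^x\phi(y)\,dy,
\]
and define $\phi_i$ from $F_i$ in the same way. Better information makes
$F_i$ a \emph{mean-preserving spread} of $F$. In quantile form
\citep[Section~3.A]{SS}, this means that
\begin{equation}\label{eq:mps}
\int_0^x e^{-y}\phi_i(y)\,dy\leq\int_0^x e^{-y}\phi(y)\,dy
\quad\text{for all }x,
\end{equation}
with equality at $x=\infty$. We allow $F_i=F$.

\subsection{Equilibria}

Let $e^{-x_i(b)}$ be the probability that party $i$ plans to continue beyond
level $b$. The type at its margin of concession has value
$\theta_i(b)=\phi_i(x_i(b))$. By an \emph{equilibrium} we mean a pair of
locally absolutely continuous functions $x_1,x_2:[0,\infty)\to[0,\infty)$
such that
\begin{equation}\label{eq:foc}
\theta_2(b)x_1'(b)=\theta_1(b)x_2'(b)=1\ \text{ a.e.},
\qquad \min\{x_1(0),x_2(0)\}=0.
\end{equation}
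These are the usual first-order conditions. The payoff of party $i$ with
value $\theta$ has derivative $e^{-b-x_j(b)}[\theta x_j'(b)-1]$ in its
concession level, where $j$ is the opponent, and this has the sign of
$\theta-\theta_i(b)$. One party may concede at once with positive
probability. Profiles in which it does so with certainty make peace certain,
so they satisfy all our lower bounds trivially.

When $F_1=F_2=F$, the \emph{symmetric equilibrium} is $x_1=x_2=B^{-1}$. In
general \eqref{eq:foc} has a continuum of solutions. \citet{SW} select one by
making each party a wild type, who never concedes, with probability $1-c$,
and letting $c\uparrow1$. We need this refinement only in
Section~\ref{sec:onesided}.

\subsection{The probability of peace}

Let $Z$ be the smaller of the two concession levels, that is, the
\emph{planned exposure} at the first concession. The \emph{probability of
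peace} is $q=E[e^{-Z}]$. Write $Z_F$ and $q[F]$ for these objects in the
symmetric equilibrium of the baseline.

Put $\bar x=(x_1+x_2)/2$, so that $\Pr(Z>b)=e^{-2\bar x(b)}$. Define the
\emph{effective value} $h$ by
\begin{equation}\label{eq:h}
h(\bar x(b))=\frac{2\theta_1(b)\theta_2(b)}{\theta_1(b)+\theta_2(b)}
\quad(b>0),\qquad h=0\ \text{ on }[0,\bar x(0)],
\end{equation}
and let $\widetilde B(x)=\int_0^xh$. By \eqref{eq:foc},
$\widetilde B(\bar x(b))=b$. Hence
\begin{equation}\label{eq:q}
q=2\int_0^\infty e^{-2x-\widetilde B(x)}\,dx,
\qquad
q[F]=2\int_0^\infty e^{-2x-B(x)}\,dx.
\end{equation}
Every equilibrium thus generates the same exposure as a symmetric one with
values $h$. The symmetric theorem does not settle the comparison, because $h$
need not satisfy \eqref{eq:mps}.

\section{Unequal improvements in information}\label{sec:unequal}

\subsection{Comparison with the symmetric baseline}

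\begin{theorem}[Unequal information and peace]\label{thm:main}
Let $\bar\theta$ be the upper endpoint of the support of $F$. Suppose that at
least one of the following holds:
\begin{enumerate}
\item[(a)] $(2+\bar\theta)\,q[F]\leq3$, as is the case whenever
$\bar\theta\leq1$;
\item[(b)] $\log\phi$ is concave on $(0,\infty)$.
\end{enumerate}
If $F_1$ and $F_2$ are mean-preserving spreads of $F$, then every equilibrium
of the game $(F_1,F_2)$ satisfies
\[
q\geq q[F].
\]
Equality holds only if $F_1=F_2=F$ and the equilibrium is symmetric.
\end{theorem}

Condition (a) holds for a baseline of any shape if the expected benefit from
prevailing never exceeds the loss from disaster relative to conceding. The
improved distributions may have larger supports than the baseline.

Condition (b) is invariant to the scale of the stakes. If $F$ has a
continuous positive density $f$ in the interior of an interval support, then
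at $\theta=\phi(x)$,
\[
(\log\phi)'(x)=\frac{1-F(\theta)}{\theta f(\theta)}.
\]
So (b) says that the generalized failure rate $\theta f/(1-F)$ is
nondecreasing \citep{Lariviere}. It covers every distribution with a
nondecreasing hazard rate, and hence every log-concave density. It also
covers the power distributions, and the point mass that describes uninformed
parties.

The theorem has content even when nobody learns. Under (a) or (b), the
symmetric equilibrium is the unique least peaceful equilibrium of the
baseline game.

\subsection{Planned exposure}

Both cases start from a change of clock. Set $dt=db/(\theta_1\theta_2)$, and
let a dot denote a derivative in $t$. Then \eqref{eq:foc} becomes
\begin{equation}\label{eq:clock}
\dot x_1=\theta_1,\qquad \dot x_2=\theta_2,\qquad \dot b=\theta_1\theta_2.
\end{equation}
On this \emph{common clock}, each party moves through its types at a speed
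that depends only on its own distribution. With $s_i=e^{-x_i}$, expected
exposure is the inner product $E[Z]=\int\dot s_1\dot s_2\,dt$. The
Cauchy--Schwarz inequality therefore compares an asymmetric game with two
symmetric ones. Under (b), the comparison can be made at every rank.

\begin{proposition}[Ordering of planned exposure]\label{prop:order}
Suppose that (b) holds and that $F_1,F_2$ are mean-preserving spreads of $F$.
In every equilibrium,
\[
E[\Phi(Z)]\geq E[\Phi(Z_F)]
\]
for every continuously differentiable, nonincreasing, convex function $\Phi$
on $[0,\infty)$.
\end{proposition}

The proof uses (b) only where $x_1\neq x_2$. For symmetric play it needs no
condition on $F$, and returns the ordering in \citet[Theorem~1 and
Proposition~4]{SW}.

Case (a) takes more work. Its proof uses the fact that a difference between
$F_1$ and $F_2$ forces at least one of the two inequalities \eqref{eq:mps} to
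be slack. This slack covers the part of the comparison that Cauchy--Schwarz
misses.

\subsection{Bounds for an arbitrary baseline}

\begin{proposition}[Unconditional comparison]\label{prop:all}
Let $F_1,F_2$ be mean-preserving spreads of any baseline $F$. In every
equilibrium,
\[
E[Z]\leq\sqrt{E[Z_{F_1}]\,E[Z_{F_2}]}\leq E[Z_F],
\]
and $E[\Phi(Z)]\geq E[\Phi(\tfrac54Z_F)]$ for every $\Phi$ as in
Proposition~\ref{prop:order}. In particular,
\[
q\geq\tfrac45\,q[F]
\qquad\text{and}\qquad
1-q\leq\tfrac54\,(1-q[F]).
\]
\end{proposition}

Here $\frac54Z_F$ is the exposure in the symmetric game with all baseline
values multiplied by $5/4$. The same method gives a floor that depends only
on the means.

\begin{corollary}[A floor on the probability of peace]\label{cor:floor}
If $F_1,F_2$ have means $\mu_1,\mu_2$, then every equilibrium satisfies
\[
q\geq\frac{2}{2+\sqrt{\mu_1\mu_2}}.
\]
\end{corollary}

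With equal means, two uninformed parties playing symmetrically attain this
bound. Mutual ignorance is therefore the worst case for peace among all pairs
of independent private signals and all equilibria. This extends the lower
bound in \citet[Corollary~1]{SW} beyond symmetric games.

\section{One-sided information}\label{sec:onesided}

Write $q[F_1,F_2]$ for the probability of peace in the equilibrium selected
by the wild-type limit, and $q_c[F_1,F_2]$ for its value in the perturbed
game. The open question of \citet{SW} is whether $q[F^+,F]\geq q[F]$ for
every admissible mean-preserving spread $F^+$ of $F$. Their one-sided theorem
takes the support to be $[0,1]$, while their model allows any bounded
support. The answer differs between the two settings.

\begin{theorem}[Large one-sided improvements]\label{thm:onesided}
\emph{(i) Values in $[0,1]$.} Let $F$ and $F^+\neq F$ be smooth on $[0,1]$,
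with $F^+$ a mean-preserving spread of $F$. Then $q>q[F]$ in every
equilibrium of $(F^+,F)$. Moreover, whether or not the perturbed equilibria
converge,
\[
\liminf_{c\uparrow1}q_c[F^+,F]\geq q[F].
\]

\emph{(ii) Large stakes.} There are $\bar\theta<\infty$ and distributions
$F,F^+$, smooth on $[0,\bar\theta]$ and equal near both endpoints, such that
$F^+$ is a mean-preserving spread of $F$ and
\[
q[F^+,F]<q[F].
\]
\end{theorem}

The change in (ii) can be realized as a Blackwell improvement. Let actual
benefits have distribution $F^+$. By \citet{Strassen}, some signal about them
produces posterior values with distribution $F$. Both parties start with such
a signal, and party~1 then learns its benefit exactly.

In the example, party~1's distribution changes only among very high values.
Because the refinement anchors the equilibrium at the top, this change makes
party~2 run through the lower types a fixed time ahead of party~1 on the
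common clock. Over a long range of those types, $1/\phi$ is affine in the
log-rank. The harmonic mean in \eqref{eq:h} then equals the baseline value
exactly, and the lag has no effect. Two well-placed clusters of types follow,
and on them the lag is slightly harmful. The neutral range is chosen long
enough that the benefit of asymmetry among the lowest types is smaller still.
The resulting loss is minute and the stakes are very large, which may explain
why the numerical searches reported by \citet{SW} found no counterexample.

\section{Discussion}\label{sec:discussion}

For moderate stakes, or for a regular baseline, the case for better
self-assessment does not depend on reaching both sides equally. Nor does it
depend on predicting which equilibrium they will play afterward. Successive
improvements need not each raise the probability of peace
\citep[Theorem~3(ii)]{SW}, but under either condition of
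Theorem~\ref{thm:main} they can never bring it back to its symmetric starting
level.

Theorem~\ref{thm:onesided}(ii) shows that the two conditions cannot both be
discarded. We have not determined the largest $\bar\theta$ for which the
comparison holds for all baselines on $[0,\bar\theta]$; our results show only
that this threshold is finite and at least one. We do not claim that the
constants in Proposition~\ref{prop:all} are optimal. Finally, our conclusions
concern peace and exposure. Asymmetric play can award the prize to the party
that values it less, and we make no claim about the parties' utilities.

\begin{thebibliography}{99}

\bibitem[Bagnoli and Bergstrom(2005)]{BB}
Bagnoli, M., Bergstrom, T., 2005. Log-concave probability and its
applications. \emph{Economic Theory} 26, 445--469.

\bibitem[Cantillon(2008)]{Cantillon}
Cantillon, E., 2008. The effect of bidders' asymmetries on expected revenue
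in auctions. \emph{Games and Economic Behavior} 62, 1--25.

\bibitem[Castillo-Quintana and Miranda-Romero(2026)]{CM}
Castillo-Quintana, M., Miranda-Romero, G., 2026. Multiplicity of equilibria
in the war of attrition with two-sided asymmetric information.
arXiv:2603.13634.

\bibitem[Ding(2026)]{Ding}
Ding, Y., 2026. An explicit solution for the two-bidder all-pay auction with
arbitrary type distributions. arXiv:2609.14041.

\bibitem[Lariviere(2006)]{Lariviere}
Lariviere, M.A., 2006. A note on probability distributions with increasing
generalized failure rates. \emph{Operations Research} 54, 602--604.

\bibitem[Myatt(2025)]{Myatt}
Myatt, D.P., 2025. The impact of perceived strength in the war of attrition.
\emph{Games and Economic Behavior} 150, 260--277.

\bibitem[Nalebuff(1986)]{Nalebuff}
Nalebuff, B., 1986. Brinkmanship and nuclear deterrence: The neutrality of
escalation. \emph{Conflict Management and Peace Science} 9, 19--30.

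\bibitem[Nalebuff and Riley(1985)]{NR}
Nalebuff, B., Riley, J., 1985. Asymmetric equilibria in the war of attrition.
\emph{Journal of Theoretical Biology} 113, 517--527.

\bibitem[Ponsat\'i and S\'akovics(1995)]{PS}
Ponsat\'i, C., S\'akovics, J., 1995. The war of attrition with incomplete
information. \emph{Mathematical Social Sciences} 29, 239--254.

\bibitem[Schelling(1960)]{Schelling}
Schelling, T.C., 1960. \emph{The Strategy of Conflict}. Harvard University
Press, Cambridge, MA.

\bibitem[Shaked and Shanthikumar(2007)]{SS}
Shaked, M., Shanthikumar, J.G., 2007. \emph{Stochastic Orders}. Springer, New
York.

\bibitem[Sorokin and Winter(2026)]{SW}
Sorokin, C., Winter, E., 2026. Informational effects in conflict escalation.
arXiv:2609.12210.

\bibitem[Strassen(1965)]{Strassen}
Strassen, V., 1965. The existence of probability measures with given
marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.

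\end{thebibliography}

\pagebreak

\section*{Appendix}

We first record the identities supplied by the common clock. We then prove
the results of Section~\ref{sec:unequal}, taking
Proposition~\ref{prop:order} before Theorem~\ref{thm:main}, and end with
one-sided information.

\subsection*{Model and equilibrium}

Fix an equilibrium. The marginal values $\theta_i$ are bounded,
nondecreasing, and positive for $b>0$. The common clock therefore runs over
an interval $(t_-,\infty)$, possibly with $t_-=-\infty$. On it, each $x_i$ is
locally bi-Lipschitz and tends to infinity. Derivative identities below hold
almost everywhere, and values at $t_-$ are limits. For any weight $w\geq0$,
equations \eqref{eq:h} and \eqref{eq:clock} give
\begin{equation}\label{eq:change}
\int w(\bar x)\theta_1\theta_2\,dt=\int_0^\infty wh\,dx,
\qquad
\int w(x_i)\theta_i^2\,dt\leq\int_0^\infty w\phi_i\,dx.
\end{equation}
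The second relation is an inequality only because types that concede at once
are missing on the left.

A bounded, nonnegative, nonincreasing function is a nonnegative mixture of
indicators of initial intervals. So \eqref{eq:mps} implies
\begin{equation}\label{eq:weights}
\int_0^\infty w\phi_i\leq\int_0^\infty w\phi
\quad\text{if $e^xw(x)$ is bounded, nonnegative, and nonincreasing.}
\end{equation}
Let $A(x)=\int_0^xe^{-2y}\phi(y)\,dy$, and define $A_i$ and $\widetilde A$ in
the same way from $\phi_i$ and $h$. Then $A(\infty)=E[Z_F]$ and
$\widetilde A(\infty)=E[Z]$. If $F_i$ is a mean-preserving spread of $F$,
then $A_i\leq A$ by \eqref{eq:weights}.

\begin{lemma}[Two basic inequalities]\label{lem:basic}
Let $F,F_1,F_2$ be arbitrary.

\emph{(i)} Along the equilibrium,
$\widetilde A(\bar x)^2\leq A_1(x_1)A_2(x_2)$.

\emph{(ii)} For $\Phi$ as in Proposition~\ref{prop:order}, let
$R_\Phi(x)=\int_x^\infty e^{-2y}|\Phi'(B(y))|\,dy$. Then
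\begin{equation}\label{eq:tangent}
E[\Phi(Z)]-E[\Phi(Z_F)]\geq2\int_0^\infty R_\Phi\,(\phi-h)\,dx.
\end{equation}
The right-hand side is nonnegative if $\widetilde A\leq A$.
\end{lemma}

\begin{proof}
We have $\widetilde A(\bar x(t))=\int^t(s_1\theta_1)(s_2\theta_2)$ and
$\int^t(s_i\theta_i)^2\leq A_i(x_i(t))$. Thus (i) is the Cauchy--Schwarz
inequality.

For (ii), convexity gives
$\Phi(\widetilde B)-\Phi(B)\geq|\Phi'(B)|(B-\widetilde B)$. Integrate against
$2e^{-2x}dx$ and apply Fubini's theorem, which is permitted because $\Phi'$,
$\phi$, and $h$ are bounded. This gives \eqref{eq:tangent}. Finally,
\[
e^{2x}R_\Phi(x)=\int_0^\infty e^{-2y}|\Phi'(B(x+y))|\,dy
\]
is bounded, nonnegative, and nonincreasing. The right-hand side of
\eqref{eq:tangent} is therefore a nonnegative mixture of values of
$A-\widetilde A$.
\end{proof}

\subsection*{Unequal improvements in information}

\subsubsection*{Increasing generalized failure rate}

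\begin{proof}[Proof of Proposition~\ref{prop:order}]
Under (b), $A'=e^{-2x}\phi$ is log-concave, and hence so is $A$ \citep{BB}.
Indeed, $A(x)/A'(x)=\int_0^x[A'(x-u)/A'(x)]\,du$ is nondecreasing. By
Lemma~\ref{lem:basic}(i),
\[
\widetilde A(\bar x)\leq\sqrt{A(x_1)A(x_2)}\leq A(\bar x).
\]
Since $\widetilde A$ vanishes below the range of $\bar x$, we have
$\widetilde A\leq A$ everywhere. Now apply Lemma~\ref{lem:basic}(ii).
\end{proof}

\subsubsection*{Moderate stakes}

For case (a), we will write the weight in \eqref{eq:tangent} as a mixture of
weights whose decay rate rises once, by a factor of $3/2$. The next lemma
treats one such weight and is the central step.

\begin{lemma}[A weight with one kink]\label{lem:kink}
Let $F_1,F_2$ be mean-preserving spreads of an arbitrary $F$. For
$\alpha\geq2$ and $x_0\geq0$, put
\[
w(x)=\min\bigl\{e^{-\alpha(x-x_0)},\,e^{-3\alpha(x-x_0)/2}\bigr\}.
\]
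Then $\int_0^\infty wh\leq\int_0^\infty w\phi$ in every equilibrium.
\end{lemma}

\begin{proof}
\textbf{1. Isolating the slack.}
Let $k=3\alpha/4\geq1$, and use the coordinate $y=e^{-k(x-x_0)}\in(0,Y]$,
where $Y=e^{kx_0}\geq1$. The weight becomes $K(y)=\min\{y^{4/3},y^2\}$. Write
$\nu(y)=\phi(x)$ and $\nu_i(y)=\phi_i(x)$; these functions are nonincreasing.
Let $y_i$ be the coordinate of $x_i$. Within this proof, rescale the clock by
the factor $k$, so that
\[
\dot y_i=-\sigma_i,\qquad \sigma_i:=\theta_iy_i,\qquad\theta_i=\nu_i(y_i).
\]
Define
\[
\Theta(y)=\int_y^Y\nu,\qquad\Theta_i(y)=\int_y^Y\nu_i,\qquad
D=\Theta_1-\Theta_2.
\]
By \eqref{eq:weights}, $\Theta_i\leq\Theta$ for both parties, so
$\Theta\geq\frac12(\Theta_1+\Theta_2+|D|)$. The function $m(y)=K(y)/y$ is
absolutely continuous and nondecreasing, with $m(0)=0$ and $m'=1$ on $(0,1)$.
Hence
\[
k\int_0^\infty w\phi=\int_0^Ym\nu=\int_0^Ym'\Theta
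\geq\frac12\sum_{i=1}^2\int_0^Ym\nu_i+\frac12\int_0^1|D|.
\]
In view of \eqref{eq:change}, it suffices to prove
\begin{equation}\label{eq:goal}
\int\mathcal L\,dt\geq-\frac12\int_0^1|D|\,dy,
\end{equation}
where
\[
\mathcal L=\tfrac12K(y_1)\theta_1^2+\tfrac12K(y_2)\theta_2^2
-K(\sqrt{y_1y_2})\,\theta_1\theta_2.
\]
Each of the three terms is integrable by \eqref{eq:change}.

When $y_1$ and $y_2$ lie weakly on the same side of $1$, $\mathcal L$ is half
a square. If this is always so, we are done. Otherwise, label the parties so
that $y_2<1<y_1$ at some time, and let $(t_0,t_1)$ be the interval of all
such times. Then $y_1(t_1)=1$. Let $t_2$ be the first time after $t_1$ at
which $y_1=y_2$, with $t_2=\infty$ if there is none. Outside $(t_0,t_2)$ we
have $\mathcal L\geq0$.

\medskip\noindent
\textbf{2. An auxiliary function.}
For $z\in[0,1]$, let $g(z)=\frac{1-z}{3(1+z)}$. Then
\begin{equation}\label{eq:g}
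0\leq g\leq\tfrac13,\qquad |g'(z)|\,\frac{1-z^2}{2}=g(z),\qquad
z|g'(z)|\leq\tfrac16,
\end{equation}
and $z|g'(z)|$ is nondecreasing. We will use the identity
\begin{equation}\label{eq:Q}
\begin{aligned}
Q_z(p,\sigma)&:=\tfrac12(p-\sigma)^2+g(z)\sigma^2+g(z)p\sigma
-\frac{1-z}{3}p^2\\
&=\frac{1+2z}{6}\Bigl(p-\frac{2\sigma}{1+z}\Bigr)^2
+\frac{(1-z)^2}{6(1+z)^2}\sigma^2\;\geq\;0.
\end{aligned}
\end{equation}
On $(t_0,t_2)$, put $a=\min\{y_1,1\}$, $z=y_2/a$, and $V=g(z)W$, where
\begin{equation}\label{eq:W}
W=\int_{y_2}^ay\nu_1\,dy-y_2D(y_2)
=\int_{y_2}^ay\nu_2\,dy-aD(a)+\int_{y_2}^aD\,dy.
\end{equation}
The two expressions agree by integration by parts, since $D'=\nu_2-\nu_1$.
Viewing $W$ as a function of $(a,y_2)$,
\begin{equation}\label{eq:dW}
\partial_aW=a\nu_1(a),\qquad\partial_{y_2}W=-y_2\nu_2(y_2)-D(y_2).
\end{equation}
Let $D^+$ and $D^-$ be the positive and negative parts of $D$. On $[y_2,a]$
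we have $\nu_1\geq\theta_1$ and $\nu_2\leq\theta_2$. Thus \eqref{eq:W} gives
\begin{align}
W&\geq\theta_1\frac{a^2-y_2^2}{2}-y_2D^+(y_2),\label{eq:lower}\\
W&\leq\theta_2\frac{a^2-y_2^2}{2}+aD^-(a)+\int_{y_2}^aD^+\,dy.
\label{eq:upper}
\end{align}
The error terms in the next two steps will be
\begin{align*}
e_1&=\tfrac16\sigma_1D^-(y_1)+z|g'(z)|\,\theta_1\int_{y_2}^{y_1}D^+\,dy,\\
e_2&=\sigma_2\bigl[\tfrac13D^-(y_2)+\tfrac16D^+(y_2)\bigr].
\end{align*}

\medskip\noindent
\textbf{3. Both parties past the kink.}
On $(t_1,t_2)$ we have $a=y_1$,
$\mathcal L=\frac12(\sigma_1-\sigma_2)^2$, and, by \eqref{eq:dW},
\[
\dot V=g(z)\bigl[\sigma_2^2-\sigma_1^2+\sigma_2D(y_2)\bigr]
+z|g'(z)|(\theta_2-\theta_1)W.
\]
If $\theta_2\geq\theta_1$, apply \eqref{eq:lower}. If $\theta_2<\theta_1$,
apply \eqref{eq:upper}, enlarging $\theta_2$ to $\theta_1$ in its first term.
In both cases the main contribution of the last product is
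\[
z|g'(z)|(\theta_2-\theta_1)\,\theta_1\frac{y_1^2-y_2^2}{2}
=g(z)\sigma_1(\sigma_2-z\sigma_1).
\]
By \eqref{eq:g}, the terms of $\dot V$ that involve $D$ sum to at least
$-e_1-e_2$. Since $(1+z)g(z)=(1-z)/3$, we obtain
\begin{equation}\label{eq:after}
\mathcal L+\dot V\geq Q_z(\sigma_1,\sigma_2)-e_1-e_2\geq-e_1-e_2.
\end{equation}

\medskip\noindent
\textbf{4. The parties on opposite sides of the kink.}
On $(t_0,t_1)$ we have $a=1$ and $z=y_2$. Equations \eqref{eq:g},
\eqref{eq:dW}, and \eqref{eq:lower} give
\[
\dot V=g(z)\bigl[\sigma_2^2+\sigma_2D(y_2)\bigr]+|g'(z)|\sigma_2W
\geq g(z)\sigma_2^2+g(z)\theta_1\sigma_2-e_2.
\]
Put $p=y_1^{2/3}\theta_1$ and, for $0<y\leq1\leq y_1$,
\[
j(y_1,y)=\min\{y_1,\,y_1^{2/3}y^{-1/3}\}-y_1^{2/3}\geq0.
\]
Then $\mathcal L=\frac12(p-\sigma_2)^2-j(y_1,y_2)\theta_1\sigma_2$. To cancel
the last term, let $U=\int_{y_2}^1j(y_1,y)\,dy$. The function
\[
y_1\,\partial_{y_1}j(y_1,y)=
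\begin{cases}
y_1-\frac23y_1^{2/3},&y<1/y_1,\\[2pt]
\frac23y_1^{2/3}(y^{-1/3}-1),&y>1/y_1,
\end{cases}
\]
is nonincreasing in $y$, and its integral over $(0,1)$ is
$\frac13y_1^{2/3}$. Its integral over $(z,1)$ is therefore at most
$\frac{1-z}{3}y_1^{2/3}$. It follows that
\[
\theta_1\dot U\geq j(y_1,y_2)\theta_1\sigma_2
-\frac{1-z}{3}\,y_1^{2/3}\theta_1^2.
\]
Set $\lambda=y_1^{-2/3}\in(0,1)$, so that $\theta_1=\lambda p$. Adding the
three relations gives
\begin{equation}\label{eq:during}
\begin{aligned}
\mathcal L+\dot V+\theta_1\dot U
&\geq\lambda Q_z(p,\sigma_2)
+(1-\lambda)\bigl[\tfrac12(p-\sigma_2)^2+g(z)\sigma_2^2\bigr]-e_2\\
&\geq-e_2.
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{5. Adding up.}
Fix $\tau\in(t_0,t_1)$. Since $U\geq0$, $U(t_1)=0$, and $\theta_1$ is
nondecreasing, integration by parts gives
$\int_\tau^{t_1}\theta_1\dot U\,dt\leq0$. Also $V\to0$ as $t\to t_2$, because
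either $z\to1$ or $y_1,y_2\to0$. Integrating \eqref{eq:after} and
\eqref{eq:during} yields
\[
\int_\tau^{t_2}\mathcal L\,dt\geq
V(\tau)-\int_\tau^{t_2}e_2\,dt-\int_{t_1}^{t_2}e_1\,dt.
\]
With $a=1$, the formula for $V$ defines a function of $y_2\in(0,1]$ that
vanishes at $1$. Because $W\geq-y_2D^+(y_2)$, it satisfies
\[
-\frac{dV}{dy_2}=|g'|W+g\,(y_2\nu_2+D)\geq-\tfrac13D^--\tfrac16D^+
\]
on the whole of $(0,1)$, including any ranks that concede at once. Integrate
this over $(y_2(\tau),1)$, and use $\sigma_2\,dt=-dy_2$ in the integral of
$e_2$. The result is
\begin{equation}\label{eq:budget2}
V(\tau)-\int_\tau^{t_2}e_2\,dt\geq
-\int_0^1\bigl(\tfrac13D^-+\tfrac16D^+\bigr)dy.
\end{equation}
For $e_1$, fix $y\in(0,1)$. Whenever $y_2\leq y\leq y_1\leq1$, we have
$z\leq y/y_1\leq1$. Since $\theta_1\,dt=-dy_1/y_1$, the total weight that
$\int e_1\,dt$ places on $D^+(y)$ is at most
\[
\int_y^1\frac{y}{y_1}\Bigl|g'\Bigl(\frac{y}{y_1}\Bigr)\Bigr|
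\frac{dy_1}{y_1}=g(y)\leq\frac13.
\]
By Fubini's theorem,
\begin{equation}\label{eq:budget1}
\int_{t_1}^{t_2}e_1\,dt\leq\int_0^1\bigl(\tfrac16D^-+\tfrac13D^+\bigr)dy.
\end{equation}
The losses in \eqref{eq:budget2} and \eqref{eq:budget1} sum to
$\frac12\int_0^1|D|$. Letting $\tau\downarrow t_0$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Phi(b)=e^{-b}$, and write
$R(x)=R_\Phi(x)=\int_x^\infty e^{-2y-B(y)}dy$. By \eqref{eq:tangent}, it is
enough to show that
\begin{equation}\label{eq:R}
\int_0^\infty Rh\leq\int_0^\infty R\phi.
\end{equation}
In case (b), the proof of Proposition~\ref{prop:order} gives this.

In case (a), let $r=-R'/R$ and $\alpha=2/q[F]\geq2$. Since $B$ is convex and
\[
\frac1{r(x)}=\int_0^\infty e^{-2y-[B(x+y)-B(x)]}\,dy,
\]
the function $r$ is nondecreasing, with $r(0)=\alpha$ and
$r\leq2+\bar\theta\leq3\alpha/2$. Put $\zeta=e^{-\alpha x/2}\in(0,1]$ and
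$P(\zeta)=e^{\alpha x}R(x)$. Then
\[
P'(\zeta)=\frac2\alpha\,[r(x)-\alpha]\cdot e^{3\alpha x/2}R(x).
\]
Both factors are nonnegative and nondecreasing in $x$. So $P$ is nonnegative,
nondecreasing, and concave, with $P'(1)=0$. Consequently,
\[
R(x)=P(0+)\,e^{-\alpha x}
+\int_{(0,1]}e^{-\alpha x}\min\{e^{-\alpha x/2},\zeta_0\}\,\pi(d\zeta_0),
\]
where $\pi=-dP'$ is a nonnegative measure. Each integrand is a positive
multiple of a weight covered by Lemma~\ref{lem:kink}. For the remaining
weight $e^{-\alpha x}$, combine
\[
e^{-\alpha\bar x}\theta_1\theta_2\leq
\tfrac12\bigl(e^{-\alpha x_1}\theta_1^2+e^{-\alpha x_2}\theta_2^2\bigr)
\]
with \eqref{eq:change} and \eqref{eq:weights}. This proves \eqref{eq:R}.

Finally, suppose that $q=q[F]$. By \eqref{eq:R}, equality holds in
\eqref{eq:tangent}. Strict convexity of $\Phi$ forces $\widetilde B=B$, so
$h=\phi$ a.e. Hence
\[
A(\infty)=\int\dot s_1\dot s_2\,dt
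\leq\frac{A_1(\infty)+A_2(\infty)}2-\frac12\int(\dot s_1-\dot s_2)^2dt.
\]
As $A_i\leq A$, the difference $s_1-s_2$ is constant, and it tends to zero.
Thus $x_1=x_2$, and \eqref{eq:foc} gives $\phi_1=\phi_2=h=\phi$ a.e.
\end{proof}

\subsubsection*{Bounds for an arbitrary baseline}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
The first claim is Lemma~\ref{lem:basic}(i) in the limit $t\to\infty$,
together with $A_i\leq A$.

Next we show that $\widetilde A\leq\frac54A$. Fix a time $t_1$, put
$x_0=\bar x(t_1)$ and $s_0=e^{-x_0}$, and label the parties so that
$x_1(t_1)\leq x_0\leq x_2(t_1)$. Let $t_0=\inf\{t:x_2(t)\geq x_0\}$. Then
\[
\int_{t_-}^{t_0}\dot s_1\dot s_2\,dt
\leq\int_{t_-}^{t_0}\bigl(\dot s_1^2+\tfrac14\dot s_2^2\bigr)dt
\leq A_1(x_1(t_0))+\tfrac14A_2(x_0).
\]
For $t\in[t_0,t_1]$ we have $s_2(t)\leq s_0$ and
$s_2(t_1)=s_0^2/s_1(t_1)\geq s_0^2/s_1(t)$. Therefore
\[
\int_t^{t_1}s_1\,(-ds_2)\leq s_0[s_1(t)-s_0]
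\leq\frac{s_1(t)^2-s_0^2}{2}=\int_{x_1(t)}^{x_0}e^{-2y}\,dy.
\]
For each $v\geq0$, apply this at the infimum of the times in $[t_0,t_1]$ at
which $\theta_1>v$, if there are any. Above the corresponding log-rank,
$\phi_1>v$. Integrating over $v$ gives
\[
\int_{t_0}^{t_1}\dot s_1\dot s_2\,dt
=\int_{t_0}^{t_1}\theta_1s_1\,(-ds_2)\leq A_1(x_0)-A_1(x_1(t_0)).
\]
Thus $\widetilde A(x_0)\leq A_1(x_0)+\frac14A_2(x_0)\leq\frac54A(x_0)$.

Put $\lambda=5/4$. Lemma~\ref{lem:basic}(ii), applied to the baseline with
values $\lambda\phi$, gives $E[\Phi(Z)]\geq E[\Phi(\lambda Z_F)]$. Convexity
of $B$ implies $\lambda B(x)\leq B(\lambda x)$, so
\[
q\geq2\int_0^\infty e^{-2x-\lambda B(x)}dx
\geq2\int_0^\infty e^{-2\lambda x-B(\lambda x)}dx=q[F]/\lambda.
\]
The bound on $1-q$ follows from $1-e^{-\lambda b}\leq\lambda(1-e^{-b})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:floor}]
Each $F_i$ is a mean-preserving spread of the point mass at $\mu_i$, so
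$A_i(x)\leq\mu_i(1-e^{-2x})/2$. Since $1-e^{-2x}$ is log-concave,
Lemma~\ref{lem:basic}(i) gives
$\widetilde A(x)\leq\sqrt{\mu_1\mu_2}\,(1-e^{-2x})/2$. Apply
Lemma~\ref{lem:basic}(ii) with the point mass at $\sqrt{\mu_1\mu_2}$ as
baseline, and evaluate \eqref{eq:q}.
\end{proof}

\subsection*{One-sided information}

We use two facts about the refinement, for $F_1,F_2$ smooth on a common
interval $[0,\bar\theta]$.
\begin{enumerate}
\item[(W1)] In the perturbed game, the functions $x_i$, computed with wild
types included, satisfy \eqref{eq:foc} until the ordinary types are
exhausted. This happens at the same level for both parties
\citep[Lemma~1 and its proof]{SW}.
\item[(W2)] If the two quantile functions agree near rank one, the limit as
$c\uparrow1$ exists. It is the solution of \eqref{eq:foc} with $x_1=x_2$ at
all sufficiently high levels \citep[Lemma~2]{SW}.
\end{enumerate}
The lemma behind (W2) is stated for $\bar\theta=1$. It applies to any
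$\bar\theta$, because multiplying all values by a constant multiplies all
concession levels by that constant and leaves the matching of ranks
unchanged, with or without wild types.

\begin{proof}[Proof of part (i) of Theorem~\ref{thm:onesided}]
The first claim is Theorem~\ref{thm:main}(a). For the second, replace each
wild type by an ordinary type of value $1$. The resulting distributions
$F_c^+$ and $F_c$ are supported in $[0,1]$, and the former is a
mean-preserving spread of the latter. By (W1), the perturbed equilibrium,
continued with $x_1'=x_2'=1$, is an equilibrium of $(F_c^+,F_c)$. The outcome
changes only when both parties were wild. Theorem~\ref{thm:main}(a) gives
\[
q_c[F^+,F]\geq q[F_c]-(1-c)^2,
\]
and $q[F_c]\to q[F]$ by \eqref{eq:q} and dominated convergence.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem~\ref{thm:onesided}]
\textbf{1. The lower types and a lagged equilibrium.}
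Fix $\gamma\in[2,3]$, and put $\ell=11/(2\gamma)$ and $t_*=-25/(2\gamma)$.
For large $N$, define the nondecreasing function
\[
\vartheta(t)=
\begin{cases}
0,&t\leq-2N,\\
(2+t/N)\sqrt{\gamma/(2N)},&-2N<t\leq-N,\\
\sqrt{\gamma/(2|t|)},&-N<t\leq t_*,\\
2/3,&t_*<t\leq t_*+\ell,\\
21/20,&t_*+\ell<t\leq t_*+2\ell.
\end{cases}
\]
Let $X(t)=\int_{-\infty}^t\vartheta$ and $\hat x=X(t_*+2\ell)$. Define values
$\psi$ on log-ranks $[0,\hat x]$ by $\psi(X(t))=\vartheta(t)$. On the third
piece, $X(t)=C_0-y$ for a constant $C_0$, where $y=\sqrt{2\gamma|t|}$. Hence
\begin{equation}\label{eq:neutral}
\psi(C_0-y)=\gamma/y\qquad(5\leq y\leq\sqrt{2\gamma N}).
\end{equation}

Let $M=10^4$. Let $\psi_1,\psi_2$ be any bounded nondecreasing extensions of
$\psi$ that are at least $M$ on $(\hat x,\infty)$. Consider the solution of
\eqref{eq:clock} for these values in which
\[
x_2(t)=X(t),\qquad x_1(t)=X(t-\ell),
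\]
each formula holding until that party reaches $\hat x$. We extend the clock
backward by setting $\theta_i=\dot x_i$ and
$b(t)=\int_{-\infty}^t\theta_1\theta_2$. This is an equilibrium. The types of
party~2 that are passed before party~1 starts to move concede at level zero,
and $\widetilde B(\bar x(t))=b(t)$ for all $t$. With $B(x)=\int_0^x\psi$, put
\[
\Pi=2\int_0^\infty e^{-\widetilde B(x)}dx,\qquad
\Pi_0=2\int_0^{\hat x}e^{-B(x)}dx.
\]
Steps 2 and 3 choose $\gamma$ and $N$ so that
\begin{equation}\label{eq:Pi}
\sup_{\psi_1,\psi_2}\Pi<\Pi_0.
\end{equation}

\medskip\noindent
\textbf{2. The lag is harmful after $t_*$.}
At time $t_*$, party~2 is at $y=5$ and party~1 is at $y=6$. So
$x_*:=\bar x(t_*)=C_0-11/2$. Write $b_*=b(t_*)$, and define
\begin{align*}
T_0(\gamma)&=2\int_{x_*}^{\hat x}e^{-[B(x)-B(x_*)]}dx,\\
T(\gamma)&=\int_{t_*}^{t_*+2\ell}e^{-(b-b_*)}\,d(x_1+x_2)
+\Bigl(\frac{20}{21}+\frac1M\Bigr)e^{-[b(t_*+2\ell)-b_*]}.
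\end{align*}
Both are continuous in $\gamma$ and independent of $N$ and of the extensions.
After $t_*+2\ell$ we have $\theta_1\geq21/20$ and $\theta_2\geq M$, so
$d(x_1+x_2)\leq(20/21+1/M)\,db$. Hence
\begin{equation}\label{eq:T}
2\int_{x_*}^\infty e^{-\widetilde B(x)}dx\leq
e^{-\widetilde B(x_*)}\,T(\gamma).
\end{equation}

Take $\gamma=3$, so that $\ell=11/6$. During $[t_*,t_*+\ell]$, party~1 is at
$y=6-v$, with $v$ running from $0$ to $1$. There $dx_1=dv$, $db=\frac23dv$,
and $dx_2=\frac29(6-v)\,dv$. This interval contributes
\[
\int_0^1e^{-2v/3}\Bigl[1+\frac29(6-v)\Bigr]dv=3-\frac83e^{-2/3}.
\]
During the next interval of length $\ell$, the values are $2/3$ and $21/20$,
and $b-b_*$ rises from $2/3$ to $39/20$. That interval contributes
$(\frac32+\frac{20}{21})(e^{-2/3}-e^{-39/20})$. Thus
\[
T(3)=3-\frac3{14}e^{-2/3}-\Bigl(\frac32-10^{-4}\Bigr)e^{-39/20}.
\]
For $T_0(3)$, the range $5\leq y\leq11/2$ contributes
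$2\int_5^{11/2}(2y/11)^3dy=4641/5324$. Across the two flat pieces, $B$ rises
by $22/27$ and by $1617/800$. Thus
\[
T_0(3)=\frac{4641}{5324}+\Bigl(\frac{10}{11}\Bigr)^3
\Bigl[3-\frac{23}{21}e^{-22/27}-\frac{40}{21}e^{-22/27}e^{-1617/800}\Bigr].
\]
The bounds
\begin{align*}
e^{-2/3}&>0.51341,& e^{-39/20}&>0.14227,\\
e^{-22/27}&<0.44273,& e^{-1617/800}&<0.13250
\end{align*}
give $T(3)<2.6767<2.6773<T_0(3)$. By continuity, we can fix $\gamma<3$ with
\[
\Delta:=T_0(\gamma)-T(\gamma)>0.
\]

\medskip\noindent
\textbf{3. The lag is almost neutral before $t_*$.}
We claim that, for a constant $C$ independent of $N$,
\begin{equation}\label{eq:entry}
|\widetilde B-B|\leq CN^{-2}\quad\text{on }[0,x_*].
\end{equation}
On $(-\infty,-N/2]$, the function $\vartheta$ is $O(N^{-1/2})$ and has
Lipschitz constant $O(N^{-3/2})$. So the derivative of
$I(t):=B(X(t))=\int_{-\infty}^t\vartheta^2$ has Lipschitz constant
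$O(N^{-2})$ there. Uniformly in $t\leq-N/2$,
\begin{align*}
\bar x(t)&=X(t-\ell/2)+O(N^{-3/2}),\\
b(t)&=\frac{I(t)+I(t-\ell)}2
-\frac12\int_{-\infty}^t[\vartheta(u)-\vartheta(u-\ell)]^2du\\
&=I(t-\ell/2)+O(N^{-2}).
\end{align*}
As $B'=O(N^{-1/2})$ on $[0,X(-N/2)]$, it follows that
$b(t)-B(\bar x(t))=O(N^{-2})$ for these $t$. For $-N/2\leq t\leq t_*$, both
parties are in the range \eqref{eq:neutral}, where $1/\psi$ is affine. By
\eqref{eq:h}, $h(\bar x)=\psi(\bar x)$ there, so $\widetilde B-B$ stays
constant. This proves \eqref{eq:entry}.

Combining \eqref{eq:T} and \eqref{eq:entry},
\[
\Pi\leq e^{CN^{-2}}\bigl[\Pi_0-\Delta e^{-B(x_*)}\bigr].
\]
Now $\Pi_0\leq2\hat x=O(N^{1/2})$. Also
$B(x_*)=\gamma/6+\gamma\log(2\sqrt{2\gamma N}/11)$, so
$e^{-B(x_*)}=c_\gamma N^{-\gamma/2}$ with $c_\gamma>0$. Therefore
\[
\Pi-\Pi_0\leq O(N^{-3/2})-\Delta c_\gamma N^{-\gamma/2},
\]
uniformly over the extensions. Since $\gamma<3$, we can fix $N$ so that
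\eqref{eq:Pi} holds.

\medskip\noindent
\textbf{4. Scaling up the stakes.}
For $\varepsilon>0$, let $F_i$ be the distribution with
$\phi_i(x)=\psi_i(x/\varepsilon)/\varepsilon$. By \eqref{eq:foc},
$(\varepsilon x_1(b),\varepsilon x_2(b))$ is an equilibrium of $(F_1,F_2)$.
Changing variables in \eqref{eq:q} shows that its probability of peace $q$
and the baseline probability $q[F_2]$ satisfy
\[
q\leq\varepsilon\Pi,\qquad
q[F_2]\geq\varepsilon e^{-2\varepsilon\hat x}\,\Pi_0.
\]
By \eqref{eq:Pi}, we can fix $\varepsilon$ so that $q<q[F_2]$ for every
choice of extensions.

\medskip\noindent
\textbf{5. A spread that produces the lag.}
For $L>0$, define $d\in(0,L)$ by
$e^{-\varepsilon d}=(1+e^{-\varepsilon L})/2$. Choose the extensions
\[
\psi_2=\begin{cases}2M&\text{on }(\hat x,\hat x+L],\\
3M&\text{beyond},\end{cases}
\qquad
\psi_1=\begin{cases}M&\text{on }(\hat x,\hat x+d],\\
3M&\text{beyond}.\end{cases}
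\]
Then $F_1$ arises from $F_2$ by splitting the atom at $2M/\varepsilon$
equally between $M/\varepsilon$ and $3M/\varepsilon$. This is a
mean-preserving spread. In the units of Step~1, party~2 needs time $L/(2M)$
to cross $[\hat x,\hat x+L]$, and party~1 needs time $(L+2d)/(3M)$. The
difference, $(L-4d)/(6M)$, is continuous in $L$. It tends to zero as
$L\downarrow0$, and to infinity as $L\to\infty$ because
$d\leq\varepsilon^{-1}\log2$. Choose $L$ to make it equal to $\ell$. Both
parties then reach $\hat x+L$ at the same time. In the scaled game, they
reach $x^+=\varepsilon(\hat x+L)$ together and coincide thereafter.

\medskip\noindent
\textbf{6. Smoothing.}
Near zero, $\phi_1=\phi_2$ is a multiple of $\sqrt x$. Write
$\phi_i=\chi+\omega_i$, where both terms are bounded and nondecreasing,
$\chi$ is common to the parties and continuously differentiable on
$(0,\infty)$, and $\omega_i$ vanishes near zero. Let $\rho$ be an infinitely
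differentiable probability density supported in $[0,1]$, and put
\[
\phi_{i,n}(x)=\chi(x)+\int_0^1\omega_i(x+u/n)\rho(u)\,du+\frac{1-e^{-x}}n.
\]
For large $n$, these two functions vanish at zero and have continuous
positive derivatives on $(0,\infty)$. They agree near zero and on
$[x^+,\infty)$. They therefore define distributions $F_{1,n},F_{2,n}$ that
are smooth on a common interval $[0,\bar\theta_n]$ and equal near its
endpoints.

The function $\Gamma(x)=\int_0^xe^{-y}(\phi_1-\phi_2)\,dy$ is nonpositive and
has compact support in $(0,\infty)$. For large $n$,
\[
\int_0^xe^{-y}(\phi_{1,n}-\phi_{2,n})\,dy
=\int_0^1e^{u/n}\,\Gamma(x+u/n)\rho(u)\,du.
\]
By \eqref{eq:mps}, $F_{1,n}$ is a mean-preserving spread of $F_{2,n}$.

By (W2), both parties reach $x^+$ together in the selected equilibrium of
$(F_{1,n},F_{2,n})$. Call that time zero, and do the same for the scaled
equilibrium of Step~5. Party $i$ is then at log-rank $x$ at time
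$\int_{x^+}^xdy/\phi_{i,n}(y)$. The functions $\phi_{i,n}$ are uniformly
bounded, are at least $\phi_i$, and converge to $\phi_i$ a.e. Moreover,
$1/\phi_i$ is integrable near zero. Hence these times converge, and so do the
paths $x_{i,n}(t)$, extended by zero before they start. The paths are convex,
so their derivatives converge a.e. as well. In the formula
\[
q=\int_{\mathbb R}(\dot x_1+\dot x_2)
\exp\Bigl(-x_1-x_2-\int_{-\infty}^t\dot x_1\dot x_2\Bigr)dt,
\]
which restates \eqref{eq:q}, the integrands are uniformly bounded, vanish
before a fixed time, and decay exponentially after time zero, uniformly in
$n$. By dominated convergence, $q[F_{1,n},F_{2,n}]$ tends to the probability
$q$ of Step~4. Likewise $q[F_{2,n}]\to q[F_2]$. Since $q<q[F_2]$, the pair
$F^+=F_{1,n}$, $F=F_{2,n}$ has the required properties for all large $n$.
\end{proof}

\end{document}
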